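\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainresult}{Main Result}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\operatorname{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\risk}{\mathcal{R}}
\newcommand{\tm}{t_{\mathrm{mix}}}
\newcommand{\Nb}{\widetilde{N}}
\newcommand{\ind}{\mathbf{1}}

\title{The Minimax Risk of Switchback Experiments\\ under Geometric Mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A switchback experiment turns a treatment on and off over $T$ periods. In a nonstationary Markovian system with mixing time $\tm$, the best known procedures estimate the average effect with mean squared error of order $\tm \log T/T$, while the known lower bound is $1/T$. We close this gap. The minimax risk has order $\min\{1,(1+\tm\log(2+T/\tm))/T\}$, uniformly in both parameters. The logarithm cannot be removed by adaptive designs, by nonlinear estimators, or by observing the state. For effects averaged over a prespecified set of periods of the experimenter's choice, we find the exact constant: the risk is $(2+o(1))\,\tm\log T/T$. For the global effect, new procedures show that the constant lies between $2$ and $32/\pi^2$, and that it tends to $2$ as the effect becomes homogeneous in time. We also determine the minimax rate under simultaneous carryover and network interference, for a class of networks that includes lattices and all networks of bounded degree.
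\end{abstract}

\section{Introduction}\label{sec:intro}

Switchback experiments are used when a treatment, such as a pricing rule or a dispatch algorithm, has to be applied to a whole system at once. The experimenter compares periods with and without the treatment. Switching often protects this comparison against drift in the system, but contaminates it with the effects of earlier treatments. Switching rarely does the opposite.

\citet{HW22} introduced a model of this tension in which the system is a Markov decision process that may change arbitrarily over time, but forgets its state at a geometric rate. They showed that the standard switchback has mean squared error of order $T^{-2/3}$, and that burn-in periods reduce it to $O(\tm\log T/T)$. \citet{JKY23} extended the model to $n$ units on a network. For sparse networks they obtained an upper bound that matches the lower bound $1/(nT)$ up to logarithmic terms when $\tm$ is fixed.

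These results leave open what carryover really costs. The known procedures discard a logarithmic number of mixing times after every switch, although the discarded observations are only slightly contaminated. One might hope to recover the parametric rate by mixing long and short runs, by adapting the design to the data, or by using the observed states.

We show that none of this helps. Our lower bounds apply to every design and every estimator, and they are matched by simple non-adaptive procedures.

\begin{mainresult}[Informal]
Over all Markovian systems with bounded mean outcomes and mixing time $\tm$, the minimax risk for the global average treatment effect $\tau$ satisfies
\[
\inf_{\mathrm{design},\,\hat\tau}\ \sup_{\mathrm{system}}\ \E\big[(\hat\tau-\tau)^2\big]
\ \asymp\ \min\Big\{1,\ \frac{1+\tm\log(2+T/\tm)}{T}\Big\}.
\]
\end{mainresult}

The approach comes from the minimax theory of network experiments of \citet{KHS26}. They record which potential outcomes cannot be observed together, and they convert these conflicts into lower bounds by drawing the potential outcomes from a mixture that is hard under every assignment. Their mixtures are not admissible under geometric mixing, because a treatment can have only an exponentially small effect on distant periods. Our main technical step is a four-state Markov chain that contracts at the prescribed rate, yet whose outputs behave \emph{exactly} as if it remembered one past treatment for about $\frac12\tm\log T$ periods. A block of that length then carries no more information than a single unit in an ordinary randomized trial.

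\subsection{Illustration of Main Results}\label{sec:illustration}

We give two consequences of the general bounds. The definitions are in Section~\ref{sec:theory} and the derivations are in Section~\ref{sec:tight}.

The first concerns a single system. Let $\risk_T(I,\Psi)$ be the minimax risk for the effect averaged over the periods in $I\subseteq[T]$, when mean outcomes lie in $[-1,1]$ and the effects in any two periods differ by at most $\Psi$.

\begin{corollary}\label{cor:constant}
Fix $\tm>0$ and $\Psi\in(0,4]$. As $T\to\infty$,
\[
\min_{I\neq\emptyset}\ \risk_T(I,\Psi)=(2+o(1))\,\frac{\tm\log T}{T},
\]
and the risk for the global effect satisfies
\[
2-o(1)\ \le\ \frac{T\,\risk_T([T],\Psi)}{\tm\log T}\ \le\ \min\Big\{2+2\Psi,\ \frac{32}{\pi^2}\Big\}+o(1).
\]
\end{corollary}

The first limit is attained by the burn-in design of \citet{HW22}, which is therefore optimal including its constant. The upper bounds for the global effect require new procedures.

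The second consequence concerns $n$ units that interfere along a network $G$. Let $\risk(G,T)$ be the minimax risk for the global effect.

\begin{corollary}\label{cor:network}
For networks of bounded degree, uniformly in $n$, $T$ and $\tm$,
\[
\risk(G,T)\ \asymp\ \frac1n\,\min\Big\{1,\ \frac{1+\tm\log(2+nT/\tm)}{T}\Big\}.
\]
\end{corollary}

The number of units appears inside the logarithm. In particular, an experiment that lasts $\tm\log n$ periods is no more precise, up to a constant, than one that lasts a single period.

\subsection{Related Work}

The closest results are those of \citet{HW22} and \citet{JKY23}, who introduced the models studied here. The order $\tm\log T/T$ of the upper bound for a single system is due to the former. To our knowledge, no lower bound for arbitrary designs and estimators in these models exceeded the parametric rate. \citet{HW23} prove minimax lower bounds for off-policy evaluation under mixing, but there the policy that generates the data is given. \citet{GJR20} and \citet{FLPZ22} study time-homogeneous systems, where drift is absent.

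\citet{BSZ23} assume that carryover ends after a known number of periods. They find the minimax design for the Horvitz--Thompson estimator within a class of regular designs. Theorem~\ref{thm:upper-constant}(c) starts from essentially their procedure and adds a random phase and a control variate. \citet{XCT24} compare switchback designs, including designs with random interval lengths. \citet{L22} and \citet{FN22} study optimal rates when interference decays with spatial distance.

Minimax analysis over both designs and estimators has recently been developed for experiments with a single period. See \citet{H26} and \citet{SDT26} for the case without interference, and \citet{KHS26} and \citet{KA26} for networks. From \citet{KHS26} we take the use of conflicts, and of mixtures over potential outcomes that may depend on the experimenter's choices. Our network design is a simplified form of the Conflict Graph Design of \citet{KPDH24}.

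\section{Minimax Theory for Switchback Experiments}\label{sec:theory}

\subsection{Preliminaries: Model and Estimands}

There are $n$ units, which are the vertices of a known undirected graph $G$. We write $\Nb(i)$ for the set consisting of $i$ and its neighbors. In period $t\in[T]$, unit $i$ is in a state $S_{it}$ from a countably infinite set and receives a treatment $W_{it}\in\{-1,+1\}$. Initial states are independent.

Given the past and the current treatments, all outcomes $Y_{it}$ and next states $S_{i,t+1}$ are drawn independently. Their laws depend only on $i$, $t$, $S_{it}$ and the local assignment $w=(W_{jt})_{j\in\Nb(i)}$. The outcome has mean $\mu_{it}(S_{it},w)$, and the next state has law $P^w_{it}(S_{it},\cdot)$. The collection of all these laws is the \emph{environment}.

\begin{definition}
Let $\rho=e^{-1/\tm}$. The \emph{geometric mixing model} consists of the environments in which $|\mu_{it}|\le1$, the conditional variance of each outcome is at most $\sigma^2$, and
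\begin{equation}\label{eq:mixing}
d_{\mathrm{TV}}\big(P^w_{it}(x,\cdot),P^w_{it}(x',\cdot)\big)\le\rho
\qquad\text{for all } i,t,w,x,x'.
\end{equation}
\end{definition}

Condition \eqref{eq:mixing} says that every transition contracts total variation distance by the factor $\rho$. The noise level $\sigma\ge0$ is fixed throughout. The constants in $\lesssim$ and $\asymp$ depend only on $\sigma$ unless stated otherwise, and logarithms are natural.

Let $\bar y_{it}(\pm)$ be the mean of $Y_{it}$ when every unit receives $\pm1$ in every period. For a nonempty set $I\subseteq[T]$, define
\[
\tau_t=\frac1n\sum_{i=1}^n\big(\bar y_{it}(+)-\bar y_{it}(-)\big),
\qquad
\tau_I=\frac1{|I|}\sum_{t\in I}\tau_t .
\]
\begin{itemize}
\item \textbf{Global average treatment effect:} the case $I=[T]$, denoted by $\tau$.
\item \textbf{Filtered average treatment effect:} the case of a general set $I$ fixed before the experiment, such as the periods outside the burn-in.
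\end{itemize}
\citet{HW22} start the constant treatment in the infinite past. This changes $\tau_t$ by at most $4\rho^{t-1}$, which is negligible in our results for a single system.

\subsection{Minimax Risk for Estimating Treatment Effects}

A \emph{design} chooses the treatments in period $t$ from all earlier data, the current states, and external randomness. An \emph{estimator} $\hat\tau$ is any measurable function of all states, treatments and outcomes, and of the external randomness. Both may depend on $\tm$. For $\Psi\in(0,4]$, the \emph{minimax risk} is
\[
\risk(G,T,I,\Psi)=\inf_{\mathrm{design},\,\hat\tau}\ \sup\ \E\big[(\hat\tau-\tau_I)^2\big],
\]
where the supremum is over the environments in the model with $\max_{t,t'}|\tau_t-\tau_{t'}|\le\Psi$. This restriction is vacuous when $\Psi=4$. We write $\risk(G,T)=\risk(G,T,[T],4)$, and we write $\risk_T(I,\Psi)$ when $n=1$.

Our upper bounds use neither adaptivity nor the states. All results therefore remain true if the experimenter is denied either one.

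The rates involve three quantities. Let $d=\min_i|\Nb(i)|$. Let $D$ be the largest number of units within distance two of a unit, counting the unit itself. Finally, let
\[
\ell(M)=\min\big\{T,\ 1+\tm\log(2+MT/\tm)\big\}.
\]

\subsection{Conflicts at a Finite Range}

The assignments that define $\bar y_{it}(+)$ and $\bar y_{it'}(-)$ disagree in the first period. In the terminology of \citet{KHS26}, all such pairs are in conflict. Mixing allows the experimenter to ignore conflicts between distant periods at a small cost.

\begin{definition}
The pair $(i,t)$ is \emph{$m$-settled} if the treatment is constant on the set $\Nb(i)\times\{\max(1,t-m),\dots,t\}$.
\end{definition}

The next proposition quantifies this cost. We write $\|X\|_2=(\E X^2)^{1/2}$.

\begin{proposition}\label{prop:settled}
Suppose that the treatments $W_{it}$ and weights $\lambda_{it}$ are drawn before the experiment, and that $\lambda_{it}=0$ unless $(i,t)$ is $m$-settled. Then
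\[
\Big\|\sum_{i,t}\lambda_{it}\big(Y_{it}-\bar y_{it}(W_{it})\big)\Big\|_2
\le 2\rho^m\Big\|\sum_{i,t}|\lambda_{it}|\Big\|_2
+\Big(\big(\sigma^2+\min\{T,1+2\tm\}\big)\sum_{i,t}\E\lambda_{it}^2\Big)^{1/2}.
\]
The first term may be dropped if $m\ge T$.
\end{proposition}

The proof is in Appendix~\ref{app:settled}. For a single system, the proposition shows that conflicts beyond the range $\frac12\tm\log T$ do not matter. The next section shows that conflicts within this range do.

\section{Lower Bounds on the Minimax Risk}\label{sec:lower}

We first construct the Markov chain on which the lower bounds rest. We then place a mixture on its parameters and derive the rate and the constant. Full proofs are in Appendix~\ref{app:lower}.

\subsection{A Contracting Chain with Exact Memory}\label{sec:chain}

We want a block of outcomes that are independent signs with mean $v_+$ or $v_-$, according to the treatment $z$ given just before the block. Storing $z$ in the state would violate \eqref{eq:mixing}. We instead store a bit $s$ whose correlation with $z$ decays geometrically, and we let its influence on the outcome grow at the same rate. A correction term removes the dependence between outcomes that this would otherwise create.

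Fix integers $L,k\ge1$ and a number $r\in(0,\rho]$. Among the steps $t\in[L]$, call $1,k+1,2k+1,\dots$ \emph{drawing steps} and the others \emph{holding steps}. Let $r_t=r$ at drawing steps and $r_t=\rho$ at holding steps. Put
\[
c_0=1,\qquad c_t=c_{t-1}/r_t,\qquad \gamma_t=\rho^{(t-1)\bmod k}.
\]
Given $v_\pm\in(-1,1)$, write $v_\pm=u\pm\varepsilon$. On the states $(y,s)\in\{-1,+1\}^2$, define
\begin{equation}\label{eq:kernel}
P_t\big((y,s),(y',s')\big)=
\begin{cases}
\frac14\big[(1+uy')(1+rss')+\varepsilon y'(c_{t-1}s+s'/c_t)\big] & \text{at drawing steps},\\[3pt]
\frac14(1+\rho yy')(1+\rho ss') & \text{at holding steps}.
\end{cases}
\end{equation}

\begin{lemma}\label{lem:chain}
Suppose that $2|\varepsilon|c_L\le(1-|u|)(1-r)$. Then $P_1,\dots,P_L$ are Markov kernels that satisfy \eqref{eq:mixing}. If the chain starts from $s_0=z$, the conditional mean of $y_t$ given $y_1,\dots,y_{t-1}$ is $v_z$ at drawing steps and $\rho y_{t-1}$ at holding steps. In particular, the law of $(y_1,\dots,y_L)$ depends on $(v_+,v_-,z)$ only through $v_z$, and $\E y_t=\gamma_tv_z$.
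\end{lemma}

For $k=1$ and $r=\rho$, the hypothesis reads $|\varepsilon|\le\frac12(1-|u|)(1-\rho)\rho^L$. Up to a constant, this is the largest effect that \eqref{eq:mixing} permits at lag $L$. Holding steps are needed only to make the bounds uniform in $\tm$.

\subsection{A Mixture over Environments}\label{sec:mixture}

A \emph{cluster} is a set $C$ of units together with an \emph{anchor}, which is a unit that belongs to $\Nb(i)$ for every $i\in C$. Fix disjoint clusters. Fix also disjoint \emph{blocks}, which are intervals in $\{2,\dots,T\}$ of at most $L$ periods. A \emph{cell} is the product of a cluster and a block. If cell $j$ consists of the cluster $C$ and a block $B$ starting at $t_0+1$, its weight is
\[
a_j=\frac{|C|}{n|I|}\sum_{t\in B\cap I}\gamma_{t-t_0}.
\]

\begin{proposition}\label{prop:mixture}
Suppose that $A=(\sum_ja_j^2)^{1/2}$ is positive. Let $b,\eta\in(0,1)$ and $K>0$, and put $\delta=K\max_ja_j/A$. If
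\begin{equation}\label{eq:feasible}
\delta<1-\eta,\qquad 4\delta\le\eta\Psi,\qquad 2\delta c_L\le\eta(1-b)(1-r),
\end{equation}
then
\[
\risk(G,T,I,\Psi)^{1/2}\ \ge\ 2A\Big(\frac{b}{\sqrt{J+\pi^2/K^2}}-\frac\delta\eta\Big),
\qquad\text{where } J=\frac{1-\eta}{(1-\eta)^2-\delta^2}.
\]
\end{proposition}

\begin{proof}[Proof sketch]
Every unit in a cell runs the chain of Lemma~\ref{lem:chain}, started from the treatment of the anchor in period $t_0$. The cell then has two potential outcomes $v_+$ and $v_-$, and they are in conflict: no design learns about both. We draw them so that they are always close to each other, as the lemma requires, while each is nearly a biased coin on $\{-b,b\}$. Any adaptive experiment can then be simulated from one coin per cell, and the van Trees inequality gives the bound.
\end{proof}

\subsection{Lower Bounds on the Rate and the Constant}

If there are $Q$ cells of equal weight, then $\delta=K/\sqrt Q$. The last condition in \eqref{eq:feasible} then allows blocks of order $\tm\log Q$ periods. This is the source of the logarithm.

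\begin{theorem}\label{thm:lower-rate}
There is an absolute constant $c>0$ such that, for all $G$, $T$ and $\tm$,
\[
\risk(G,T)\ \ge\ c\,\frac dn\cdot\frac{\ell(n/d)}{T}.
\]
\end{theorem}

To obtain the exact constant for filtered effects, the mixture must depend on the set $I$ that the experimenter has chosen. If $I$ is small, the missing potential outcomes alone make the risk large. Otherwise no block has much weight, and Proposition~\ref{prop:mixture} applies with blocks of nearly $\frac12\tm\log T$ periods.

\begin{theorem}\label{thm:lower-constant}
For fixed $\tm>0$ and $\Psi\in(0,4]$,
\[
\liminf_{T\to\infty}\ \frac{T}{\tm\log T}\,\min_{I\ne\emptyset}\risk_T(I,\Psi)\ \ge\ 2 .
\]
\end{theorem}

Both theorems use environments with at most four states and no outcome noise.

\section{Upper Bounds on the Minimax Risk}\label{sec:upper}

All procedures in this section have the form $\hat\tau=\sum_{i,t}\lambda_{it}Y_{it}$, with weights supported on settled pairs. The proofs are in Appendix~\ref{app:upper}.

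\subsection{A Conflict Graph Design in Space and Time}

Divide time into epochs of $m$ periods. A unit is $m$-settled throughout an epoch if its neighborhood has a constant treatment in that epoch and the preceding one. Each requirement of this kind conflicts with at most $3D$ others. Resolving the conflicts at random gives the following bound.

\begin{theorem}\label{thm:upper-rate}
For all $G$, $T$ and $\tm$,
\[
\risk(G,T)\ \lesssim\ \frac Dn\cdot\frac{\ell(n/D)}{T}.
\]
\end{theorem}

\subsection{Procedures with Small Constants}\label{sec:procedures}

Now let $n=1$, and put
\[
m=\lceil\tfrac12\tm\log T\rceil,\qquad q=\lceil\sqrt m\,\rceil,\qquad L=m+q .
\]
Each of the next three procedures divides time into epochs $E_j$ and assigns an independent uniform sign $Z_j$ as the treatment throughout $E_j$. The \emph{tail} $F_j$ consists of the last $q$ periods of $E_j$. Periods outside $[T]$ are ignored, and weights that are not specified are zero.

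\begin{itemize}
\item[(a)] \textbf{Burn-in.} Use $\lfloor T/L\rfloor$ consecutive epochs of length $L$. Let $I$ be the union of their tails, and set $\lambda_t=2Z_j/|I|$ on $F_j$. This is the design of \citet{HW22}.

\item[(b)] \textbf{Random spacing.} Suppose that $\Psi\le1$. Draw a real number $\Lambda$ uniformly from $[L,(1+\Psi)L]$, and then $\varphi$ uniformly from $[0,\Lambda)$. For $j\in\mathbb Z$, let $x_j=\varphi+j\Lambda$ and $E_j=\mathbb Z\cap(x_{j-1},x_j]$. Set $\lambda_t=2\Lambda Z_j/(qT)$ on $F_j$.

\item[(c)] \textbf{Endpoint correction.} Draw $\varphi$ uniformly from $\{0,\dots,L-1\}$. For $j\in\mathbb Z$, let $E_j=\varphi+jL+[L]$. For $t\in E_j$, set
\[
\lambda_t=\frac1T\Big(2(Z_{j-1}+Z_j)-\frac{8L}{\pi^2q}\,(Z_{j-1}+Z_{j+1})\,\ind\{t\in F_j\}\Big).
\]
\end{itemize}

\begin{theorem}\label{thm:upper-constant}
Fix $\tm$ and $\Psi$. As $T\to\infty$, the maximum mean squared error is at most $(C+o(1))\,\tm\log T/T$, where
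\begin{itemize}
\item[(a)] $C=2$ for the burn-in procedure and the effect $\tau_I$;
\item[(b)] $C=2+2\Psi$ for random spacing and the effect $\tau$;
\item[(c)] $C=32/\pi^2$ for the endpoint correction and the effect $\tau$.
\end{itemize}
\end{theorem}

The burn-in procedure can fail for the global effect, because $\tau_t$ may oscillate with the same period as the design. Random spacing prevents this, in the spirit of alias-free sampling \citep{SS60}. In procedure (c), the first term is the Horvitz--Thompson weight, which alone has the constant $8$. The second term is a control variate, and it reduces the constant by the factor $\pi^2/4$.

\section{Tightness of the Bounds}\label{sec:tight}

Since $d\le D$ and $\ell$ is nondecreasing, Theorems~\ref{thm:lower-rate} and~\ref{thm:upper-rate} differ by at most a constant multiple of $D/d$. This gives the following characterization.

\begin{corollary}\label{cor:tight}
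If $D\le\kappa d$, then, with constants that depend only on $\kappa$ and $\sigma$,
\[
\risk(G,T)\ \asymp\ \frac dn\,\min\Big\{1,\ \frac{1+\tm\log\big(2+nT/(d\,\tm)\big)}{T}\Big\}.
\]
\end{corollary}

The case $n=1$ is the Main Result. A graph of maximum degree $\Delta$ has $D\le\Delta^2+1$, which yields Corollary~\ref{cor:network}. The hypothesis also holds for disjoint cliques of equal size. It holds as well for a box in a lattice of fixed dimension, with interference up to any radius.

Theorems~\ref{thm:lower-constant} and~\ref{thm:upper-constant} together give Corollary~\ref{cor:constant}. The restriction $\Psi\le1$ in part (b) is harmless, because $2+2\Psi>32/\pi^2$ otherwise. For the global effect with arbitrary heterogeneity, the endpoint correction is asymptotically within the factor $16/\pi^2<1.63$ of the best adaptive procedure.

\section{Conclusion}

Under geometric mixing and arbitrary drift, $T$ periods are worth as much as $2T/(\tm\log T)$ units in an ordinary randomized trial. The logarithmic loss of burn-in designs is thus a property of the problem.

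Two refinements remain open. We have not determined the exact constant for the global effect at a fixed $\Psi>0$. On networks with $D\gg d$, such as expanders, our bounds on the dependence on the network do not match.

\appendix

\section{Conflicts at a Finite Range (Proposition~\ref{prop:settled})}\label{app:settled}

Condition on the treatments and the weights. The units are then independent Markov chains.

Suppose that $(i,t)$ is $m$-settled. If $t\le m$, the law of $S_{it}$ is the same as under the constant treatment $W_{it}$. If $t>m$, the last $m$ transition kernels are the same, so the two laws are within $\rho^m$ in total variation. The conditional mean of $Y_{it}$ is therefore within $2\rho^m$ of $\bar y_{it}(W_{it})$, and equal to it if $m\ge T$. This gives the first term.

Write $M_{it}$ for $\mu_{it}$ evaluated at the realized state and treatments. For $t'\ge t$, the function $x\mapsto\E[M_{it'}\mid S_{it}=x]$ takes values in an interval of length $2\rho^{t'-t}$. Its standard deviation is thus at most $\rho^{t'-t}$, and so $|\Cov(M_{it},M_{it'})|\le\rho^{t'-t}$. Since $\rho/(1-\rho)\le\tm$, the covariance matrix of $(M_{it})$ has absolute row sums at most $\min\{T,1+2\tm\}$. The variables $Y_{it}-M_{it}$ have variance at most $\sigma^2$, and they are uncorrelated with each other and with all the $M_{it}$. This bounds the conditional variance of $\sum\lambda_{it}Y_{it}$ and gives the second term. \qed

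\section{Lower Bounds on the Minimax Risk}\label{app:lower}

\subsection{The Contracting Chain (Lemma~\ref{lem:chain})}

\paragraph{The kernels are stochastic.}
Every row of \eqref{eq:kernel} sums to one. At a drawing step, the first term in the bracket is at least $(1-|u|)(1-r)$. The second has absolute value at most $2|\varepsilon|c_L$. All entries are therefore nonnegative.

\paragraph{The kernels contract.}
At a drawing step, the row depends only on $s$. The rows for $s=1$ and $s=-1$ differ by $\frac12[(1+uy')rs'+\varepsilon y'c_{t-1}]$. Their total variation distance is
\[
\frac12\sum_{y'}\max\big\{(1+uy')r,\ |\varepsilon|c_{t-1}\big\}=r\le\rho,
\]
because $|\varepsilon|c_{t-1}=r|\varepsilon|c_t\le r(1-|u|)$.

At a holding step, the rows for $(y,s)$ and $(y,-s)$ differ by $\frac\rho2(1+\rho yy')ss'$. The case of $(y,s)$ and $(-y,s)$ is symmetric. The rows for $(y,s)$ and $(-y,-s)$ differ by $\frac\rho2(yy'+ss')$. In each case the distance is $\rho$.

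\paragraph{The law of the outputs.}
Fix signs $y_1,\dots,y_L$. Let $\mathcal E_t$ be the event that the first $t$ outputs take these values, and put
\[
\alpha_t=\Pr(\mathcal E_t),\qquad \beta_t=c_t\E[s_t\ind_{\mathcal E_t}].
\]
Then $\alpha_0=1$ and $\beta_0=z$. Sum \eqref{eq:kernel} over $s'$, first against $1$ and then against $c_ts'$. At a drawing step this gives
\[
\alpha_t=\tfrac12\big[(1+uy_t)\alpha_{t-1}+\varepsilon y_t\beta_{t-1}\big],
\qquad
\beta_t=\tfrac12\big[(1+uy_t)\beta_{t-1}+\varepsilon y_t\alpha_{t-1}\big].
\]
At a holding step, both quantities are multiplied by $\frac12(1+\rho y_{t-1}y_t)$. Since $z^2=1$, induction gives $\beta_t=z\alpha_t$ for all $t$. Hence $\alpha_t=\frac12(1+v_zy_t)\alpha_{t-1}$ at drawing steps. These recursions for $\alpha_t$ are the claimed conditional laws. \qed

\medskip
The computation is a change of basis between two hidden Markov representations of the same process. The non-uniqueness of such representations is classical \citep{BK57}. Here the basis changes with time, which produces the contraction.

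\subsection{The Mixture (Proposition~\ref{prop:mixture})}

We use the van Trees inequality \citep{GL95} in the following form. Let $\theta$ have density $K^{-1}\cos^2(\pi\theta/(2K))$ on $[-K,K]$. Let the data take finitely many values, with probabilities that are positive and smooth in $\theta$ and with Fisher information at most $J$. Then every estimator, possibly randomized, satisfies
\begin{equation}\label{eq:vantrees}
\E(\hat\theta-\theta)^2\ge(J+\pi^2/K^2)^{-1}.
\end{equation}

\paragraph{Step 1: the mixture.}
Draw $\theta$ from this density and put $\theta_j=\theta a_j/A$, so that $|\theta_j|\le\delta$. For each cell, draw $U_j$ independently and uniformly from $[-1,1]$. Define
\[
V_j^z=b\cdot\operatorname{clip}\big((U_j+z\theta_j)/\eta\big),\qquad z=\pm1,
\]
where $\operatorname{clip}$ is the projection onto $[-1,1]$. Draw also independent uniform signs $\zeta_{it}$.

These variables determine an environment. Outside the cells, the state is a fixed one and the outcome is zero. Consider a unit $i$ in cell $j$, whose block starts at $t_0+1$. Let $Z_j$ be the treatment of the anchor in period $t_0$. The unit runs its own copy of the chain \eqref{eq:kernel}, with $v_\pm=V_j^\pm$ and $s_0=Z_j$. Its state in period $t_0+t$ is $(y_t,\zeta_{i,t_0+t}s_t)$, and its outcome is $y_t$.

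The transition into the block ignores the previous state, and it uses only a treatment in $\Nb(i)$. The later transitions are relabelings of \eqref{eq:kernel}. We have $|u|\le b$ and $|\varepsilon|\le\delta/\eta$, so Lemma~\ref{lem:chain} applies by \eqref{eq:feasible}. Moreover $|\tau_t|\le2\delta/\eta\le\Psi/2$ for all $t$. Every environment in the mixture is therefore admissible.

\paragraph{Step 2: the effect.}
Given $\theta$, the variable $V_j^+$ equals $\pm b$ with probability $(1-\eta\pm\theta_j)/2$. With the remaining probability $\eta$, it is uniform on $(-b,b)$. The variable $-V_j^-$ has the same law. By Lemma~\ref{lem:chain}, $\tau_I=\sum_ja_j(V_j^+-V_j^-)$. The summands are independent given $\theta$, so
\begin{equation}\label{eq:effect}
\E[\tau_I\mid\theta]=2bA\theta,\qquad \Var(\tau_I\mid\theta)\le(2A\delta/\eta)^2 .
\end{equation}

\paragraph{Step 3: the data.}
The signs $\zeta_{it}$ are independent of the unrelabeled chains. Under the mixture, the second coordinates of the observed states in a cell are therefore independent uniform signs, independent of the outcomes. By Lemma~\ref{lem:chain}, the states and outcomes in cell $j$ have conditional law $\Gamma_j(V_j^{Z_j},\cdot)$ given $(\theta,U_j,Z_j)$, for a fixed Markov kernel $\Gamma_j$. No treatment other than $Z_j$ affects them.

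The treatment $Z_j$ is chosen before anything in cell $j$ is observed, and the variables $U_j$ are independent of each other and of $\theta$. Condition on $\theta$ and on the history up to the choice of treatments in period $t_0$. The variables $Z_jV_j^{Z_j}$ of the cells that start at $t_0+1$ are then independent, with the laws of the $V_j^+$.

It follows that the whole experiment can be simulated, without knowing $\theta$, from independent variables $\xi_j$ that have the laws of the $V_j^+$. To do so, run the design, and once it has chosen $Z_j$, generate the data of cell $j$ from $\Gamma_j(Z_j\xi_j,\cdot)$. In turn, $\xi_j$ can be simulated from the three-valued variable that records whether it equals $b$, $-b$ or neither. These three-valued variables have total Fisher information
\[
\sum_j\frac{a_j^2}{A^2}\cdot\frac{1-\eta}{(1-\eta)^2-\theta_j^2}\ \le\ J .
\]

\paragraph{Step 4: conclusion.}
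Apply \eqref{eq:vantrees} to $\hat\theta=\hat\tau/(2bA)$. Together with \eqref{eq:effect}, this gives
\[
\|\hat\tau-\tau_I\|_2\ \ge\ \|\hat\tau-2bA\theta\|_2-\|\tau_I-2bA\theta\|_2
\ \ge\ \frac{2bA}{\sqrt{J+\pi^2/K^2}}-\frac{2A\delta}{\eta}
\]
under the mixture. The maximum risk is at least the average risk. \qed

\subsection{The Rate (Theorem~\ref{thm:lower-rate})}

We first record a bound that uses no carryover.

\begin{lemma}\label{lem:baseline}
If there are $M$ disjoint clusters of size $\nu$, then $\risk(G,T,I,\Psi)\ge(\Psi/4)^2M\nu^2/(n^2|I|)$.
\end{lemma}

\begin{proof}
Use a single state. For each cluster and period, draw two independent uniform signs, one for each treatment of the anchor. Every unit in the cluster has outcome $\Psi/4$ times the sign selected by the anchor's current treatment. These environments are admissible. Under any design, the unselected signs are independent and uniform given the data. Exactly $M|I|$ of them enter $\tau_I$, each with coefficient $\pm\Psi\nu/(4n|I|)$. The stated quantity is the posterior variance of $\tau_I$.
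\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower-rate}]
Let $\nu=\lceil d/2\rceil$. We choose clusters greedily. If the set $U$ of unused units has more than $n/2$ elements, then
\[
\sum_v|\Nb(v)\cap U|=\sum_{i\in U}|\Nb(i)|>nd/2 .
\]
Some unit $v$ is then an anchor for $\nu$ unused units. We obtain $M$ disjoint clusters of size $\nu$ with $M\nu\ge n/2$. In particular $M\ge n/(2d)$.

Write $\ell=\ell(n/d)$ and $x=nT/(d\,\tm)$. Lemma~\ref{lem:baseline} gives $\risk(G,T)\ge d/(4nT)$, which proves the theorem when $\ell\le2^{13}$.

Suppose that $\ell>2^{13}$, and let $L=\lfloor2^{-13}\ell\rfloor$. Then
\[
L\ge2^{-14}\ell,\qquad L\le2^{-13}T,\qquad L\le\tfrac18\tm\log(2+x).
\]
Use $\lfloor(T-1)/L\rfloor\ge T/(4L)$ blocks of length $L$. The number $Q$ of cells satisfies
\[
Q\ \ge\ \frac{nT}{8dL}\ \ge\ \max\Big\{2^{10},\ \frac{x}{\log(2+x)}\Big\}\ \ge\ (2+x)^{1/2}.
\]
The last step uses the first term when $x\le100$ and the second otherwise.

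Take $k=\lceil\tm\rceil$, $r=\rho/2$, $b=\eta=1/2$ and $K=1/32$. Then $\gamma_t\ge e^{-1}$, and
\[
c_L=2^{\lceil L/k\rceil}e^{L/\tm}\le2e^{2L/\tm}\le2(2+x)^{1/4}.
\]
All cells have the same weight, so $\delta=K/\sqrt Q$. Hence $2\delta c_L\le1/8$, and \eqref{eq:feasible} holds with $\Psi=4$. We also have $J\le3$, so $J+\pi^2/K^2\le16/K^2$, and $\delta/\eta\le K/16$. Proposition~\ref{prop:mixture} gives
\[
\risk(G,T)^{1/2}\ge2A(K/8-K/16)=A/256 .
\]
Finally,
\[
A^2\ \ge\ Q\Big(\frac{\nu L}{e\,nT}\Big)^2\ \ge\ \frac{dL}{32e^2\,nT},
\]
and $L\ge2^{-14}\ell$ completes the proof.
\end{proof}

\subsection{The Constant (Theorem~\ref{thm:lower-constant})}

Fix $b,\eta\in(0,1)$, $K>0$ and $\kappa\in(0,1/2)$. The estimates below are uniform in $I$.

\paragraph{Case 1: $|I|\le T/\log^2T$.}
Lemma~\ref{lem:baseline} gives $\risk_T(I,\Psi)\ge(\Psi/4)^2\log^2T/T$. This exceeds $2\tm\log T/T$ for large $T$.

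\paragraph{Case 2: $|I|>T/\log^2T$.}
Take $k=1$, $r=\rho$ and $L=\lfloor\kappa\,\tm\log T\rfloor$. Then $\gamma_t=1$ and $c_L\le T^\kappa$. Partition $\{2,\dots,T\}$ into at most $T/L+1$ blocks of at most $L$ periods. The weights sum to at least $1-1/|I|$, so $A^2\ge(1-o(1))L/T$ by the Cauchy--Schwarz inequality. Also $\max_ja_j\le L\log^2T/T$. Therefore
\[
\delta=O\big(T^{-1/2}\log^{5/2}T\big)\qquad\text{and}\qquad\delta c_L\to0 .
\]
Condition \eqref{eq:feasible} holds for large $T$, and Proposition~\ref{prop:mixture} gives
\[
\risk_T(I,\Psi)\ \ge\ \Big(\frac{4\kappa b^2}{(1-\eta)^{-1}+\pi^2/K^2}-o(1)\Big)\frac{\tm\log T}{T}.
\]
After taking the limit in $T$, let $b\to1$, $\eta\to0$, $K\to\infty$ and $\kappa\to1/2$. \qed

\section{Upper Bounds on the Minimax Risk}\label{app:upper}

Throughout this appendix, $\tilde\tau=\sum_{i,t}\lambda_{it}\bar y_{it}(W_{it})$. Proposition~\ref{prop:settled} bounds $\|\hat\tau-\tilde\tau\|_2$.

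\subsection{The Conflict Graph Design (Theorem~\ref{thm:upper-rate})}

\paragraph{The design.}
Let $m=\lceil\ell(n/D)\rceil\le T$. Divide $[T]$ into at most $2T/m$ epochs of length $m$, the last possibly shorter. An \emph{exposure} $x=(i,j,w)$ requires all units of $\Nb(i)$ to receive $w$ in epoch $j$ and, if $j>1$, in epoch $j-1$. Join $(i,j,w)$ to $(i',j',-w)$ when $i$ and $i'$ are within distance two and $|j-j'|\le1$. This graph has maximum degree at most $\Delta=3D$, and non-adjacent exposures are compatible.

Mark each exposure independently with probability $p=1/(2\Delta)$. Grant an exposure if it is marked and none of its neighbors is. Assign treatments so that all granted exposures hold, and set the remaining treatments to $-1$. Let $X_x$ be the indicator that $x$ is granted, divided by its probability. For $t$ in epoch $j$, put
\[
\lambda_{it}=\frac{X_{(i,j,+)}-X_{(i,j,-)}}{nT}.
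\]
These weights are supported on $m$-settled pairs.

\paragraph{Covariances.}
An exposure is granted with probability at least $p(1-p)^\Delta\ge p/2$, so $\E X_x^2\le4\Delta$. Adjacent exposures have covariance $-1$. Distinct non-adjacent exposures with $h$ common neighbors have covariance $(1-p)^{-h}-1\in[0,2ph]$. For a fixed exposure, these numbers $h$ sum to at most $\Delta^2$. The covariance matrix of $(X_x)$ therefore has absolute row sums at most $6\Delta$.

There are at most $4nT/m$ exposures. For any coefficients with $|g_x|\le m/(nT)$, it follows that
\begin{equation}\label{eq:cgd}
\Var\Big(\sum_xg_xX_x\Big)\le\frac{72Dm}{nT}.
\end{equation}

\paragraph{The risk.}
The variable $\tilde\tau$ has the form in \eqref{eq:cgd} and has mean $\tau$. The variable $\sum|\lambda_{it}|$ also has this form, with mean $2$. Since $Dm\le nT$, its second moment is $O(1)$.

If $m=T$, the first term in Proposition~\ref{prop:settled} is absent. Otherwise $m\ge\tm\log(2+nT/(D\tm))$, so that
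\[
\rho^{2m}\le\frac{D\,\tm}{nT}\lesssim\frac{Dm}{nT}.
\]
For the second term, $\sum\E\lambda_{it}^2\lesssim D/(nT)$ and $\min\{T,1+2\tm\}\le3m$. Adding the three contributions gives $\E(\hat\tau-\tau)^2\lesssim Dm/(nT)$. \qed

\subsection{Procedures with Small Constants (Theorem~\ref{thm:upper-constant})}

Every period in a tail is $m$-settled. In procedure (c), a weight outside the tails is nonzero only if $Z_{j-1}=Z_j$, and the period is then $m$-settled as well. In all three procedures, $\sum_t|\lambda_t|=O(1)$ and $\sum_t\lambda_t^2=O(L/(qT))$. Since $\rho^m\le T^{-1/2}$, Proposition~\ref{prop:settled} gives
\[
\E(\hat\tau-\tilde\tau)^2=o(L/T)
\]
uniformly over the model. As $L=(\frac12+o(1))\,\tm\log T$, it suffices to bound the mean squared error of $\tilde\tau$ by $(2C+o(1))L/T$.

Write $\bar y_t(w)=f_t+wg_t$, and set $f_t=g_t=0$ outside $[T]$. Then $\tau_t=2g_t$ and $f_t^2+g_t^2\le1$.

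\subsubsection{Burn-in}

Let $B=\lfloor T/L\rfloor$, and let $\bar f_j$ be the average of $f$ over $F_j$. Then $\tilde\tau-\tau_I=(2/B)\sum_jZ_j\bar f_j$. Its second moment is at most $4/B=(4+o(1))L/T$. \qed

\subsubsection{Random Spacing}

For a sequence $h$ and a real number $x$, let $\bar h(x)=q^{-1}\sum_{x-q<t\le x}h_t$. Then
\[
\tilde\tau-\tau=\frac{2\Lambda}T\sum_jZ_j\bar f(x_j)+\Big(\frac{2\Lambda}T\sum_j\bar g(x_j)-\tau\Big),
\]
and the two terms are orthogonal. There are $T/\Lambda+O(1)$ tails that meet $[T]$, and all but two lie inside it. The first term thus has second moment at most
\[
(4+o(1))\E\Lambda/T=(4+2\Psi+o(1))L/T .
\]

For the second term, write $g=(\tau/2)\ind_{[T]}+h$. Then $\sum_th_t=0$. On $[T]$, the values of $g$ lie in an interval of length $\Psi/2$, so $\int\bar h^2\le\sum_th_t^2\le T\Psi^2/16$. The second term equals
\[
\frac2T\,H(\varphi)+O(L/T),\qquad\text{where } H(\varphi)=\Lambda\sum_j\bar h(\varphi+j\Lambda).
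\]

Let $F(\xi)=\int\bar h(x)e^{-2\pi i\xi x}\,dx$, so that $F(0)=0$. The function $H$ has period $\Lambda$ and Fourier coefficients $F(k/\Lambda)$. We apply Parseval's identity, average over $\Lambda$, and substitute $\xi=k/\Lambda$ in each term:
\[
\E H(\varphi)^2=\frac1{\Psi L}\int_L^{(1+\Psi)L}\sum_{k\ne0}|F(k/\Lambda)|^2\,d\Lambda=\int|F(\xi)|^2\,w(\xi)\,d\xi,
\]
where
\[
w(\xi)=\frac1{\Psi L}\sum_{\substack{k\ge1\\ L|\xi|\le k\le(1+\Psi)L|\xi|}}\frac k{\xi^2}.
\]
This sum is empty unless $|\xi|\ge1/(2L)$. It has at most $1+\Psi L|\xi|$ terms, each at most $2L/|\xi|$. Hence $w\le4L/\Psi+2L\le6L/\Psi$. Plancherel's theorem now gives $(4/T^2)\E H(\varphi)^2\le\frac32\Psi L/T$.

In total, the mean squared error of $\tilde\tau$ is at most $(4+\frac72\Psi+o(1))L/T$. \qed

\subsubsection{Endpoint Correction}

The coefficient $8/\pi^2$ comes from the following inequality.

\begin{lemma}\label{lem:trig}
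The function $p(x)=\dfrac{\sin x}x-\dfrac4{\pi^2}\cos x$ satisfies $|p(x)|\le2/\pi$ for all real $x$.
\end{lemma}

\begin{proof}
The function is even. For $x\ge\pi$, the Cauchy--Schwarz inequality gives $p(x)^2\le\pi^{-2}+16\pi^{-4}<4/\pi^2$. On $(0,\pi)$ we have
\[
p'(x)=\Big(\frac4{\pi^2}-\frac{1-x\cot x}{x^2}\Big)\sin x,
\qquad
\frac{1-x\cot x}{x^2}=\sum_{j\ge1}\frac2{j^2\pi^2-x^2}.
\]
The last function is increasing and equals $4/\pi^2$ at $\pi/2$. So $p$ increases from $p(0)>0$ to $p(\pi/2)=2/\pi$, and then decreases to $p(\pi)>0$.
\end{proof}

For $N\in\{L,2L\}$, define a sequence on $\mathbb Z$ by
\[
k_N=2\cdot\ind_{[N]}-\frac{8L}{\pi^2q}\big(\ind_{\{1-q,\dots,0\}}+\ind_{\{N+1-q,\dots,N\}}\big).
\]
Expanding the weights and using $Z_j^2=1$ gives
\[
T(\tilde\tau-\tau)=\sum_jZ_j\sum_tk_{2L}(t-\varphi-jL)f_t+\sum_jZ_{j-1}Z_j\sum_tk_L(t-\varphi-jL)g_t .
\]
The variables $Z_j$ and $Z_{j-1}Z_j$ are orthonormal. Every integer can be written as $\varphi+jL$ in exactly one way. Averaging over $\varphi$ and applying Parseval's identity therefore yields
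\begin{equation}\label{eq:spectral}
T^2\E(\tilde\tau-\tau)^2\le\frac1L\Big(\|\hat k_{2L}\|_\infty^2\sum_tf_t^2+\|\hat k_L\|_\infty^2\sum_tg_t^2\Big),
\end{equation}
where $\hat k(\omega)=\sum_tk(t)e^{-i\omega t}$ for $|\omega|\le\pi$.

To bound the transforms, let
\[
k_N^0=2\cdot\ind_{\{0,\dots,N\}}-(1+8L/\pi^2)\,\ind_{\{0,N\}}.
\]
Up to an error of $O(q)$ in $\ell_1$, the sequence $k_N$ is the convolution of $k^0_N$ with the uniform distribution on $\{1-q,\dots,0\}$. Thus $|\hat k_N|\le|\hat k^0_N|+O(q)$. Summing the geometric series gives
\[
|\hat k_N^0(\omega)|=\Big|2\sin\frac{N\omega}2\,\cot\frac\omega2-\frac{16L}{\pi^2}\cos\frac{N\omega}2\Big|,
\]
and $\cot(\omega/2)=2/\omega+O(1)$ for $0<|\omega|\le\pi$. By Lemma~\ref{lem:trig},
\begin{align*}
|\hat k_{2L}(\omega)|&\le4L\,|p(L\omega)|+O(q)\le(8/\pi+o(1))L,\\
|\hat k_L(\omega)|&\le2L\big(|p(L\omega/2)|+4/\pi^2\big)+O(q)\le(8/\pi+o(1))L .
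\end{align*}
Since $\sum_t(f_t^2+g_t^2)\le T$, inequality \eqref{eq:spectral} gives $\E(\tilde\tau-\tau)^2\le(64/\pi^2+o(1))L/T$. \qed

\end{document}
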